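\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Subtensors of high partition rank]{Subtensors of high partition rank:
dependence on the order and on the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if all subtensors with sides $O(d^2\log d)\cdot r$ of an
order-$d$ tensor over a perfect field have partition rank at most $r$, then the
tensor has partition rank $O_d(r)$. With longer sides, still linear in $r$, the
same holds over every field. For the Schmidt rank of complex polynomials we
obtain bounds that are linear in $r$ and polynomial in the degree. We also show
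that linear sides force a loss of a factor $\Omega(d)$ in partition rank, and we
answer a question of Draisma and Karam in the negative.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

The rank of a matrix is at most $r$ as soon as this is true of all its
$(r+1)\times(r+1)$ submatrices. We study how large the subtensors must be for a
statement of this kind to hold for tensors of order $d$.

Throughout, $d\ge3$ and $r\ge1$ are integers, $k:=d-1$, and logarithms are to
base $2$. We view a tensor $T\in K^{n_1}\otimes\cdots\otimes K^{n_d}$ over a
field $K$ as a multilinear form in $d$ blocks of variables. Its \emph{partition
rank} $\pr(T)$, due to Naslund \cite{Nas}, is the least number of terms in an
expression $T=\sum_i A_iB_i$, where $A_i$ and $B_i$ are multilinear forms in
complementary nonempty sets of blocks. For $X_j\subseteq[n_j]$, the subtensor
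$T[X_1,\dots,X_d]$ is obtained by keeping only the variables indexed by the
$X_j$. Its \emph{sides} are the numbers $|X_j|$.

Draisma and Karam \cite{DK} proved that if all subtensors with sides at most
$F_d(r)=(2^{d+3}r)^{2d}$ have partition rank at most $r$, then
$\pr(T)\le G_d(r)=(2^{d+3}r)^{2d^2}$. They conjectured that both functions can
be taken linear in $r$. Methawisal \cite{Met} confirmed this over perfect
fields, by an argument that needs sides $d^{\Omega(d)}r$. Our main result makes
the sides polynomial in $d$.

\begin{thm}\label{thm:main}
Let $T$ be an order-$d$ tensor over a perfect field $K$. If every subtensor of
$T$ with sides at most $120\,r\,d^2\log d$ has partition rank at most $r$, then
$\pr(T)\le C_d\,r$, where $C_d$ depends only on $d$. We may take $C_d=d2^d$ if
$K$ is algebraically closed, and $C_d=d^24^d$ if $K$ is infinite.
\end{thm}

The \emph{slices} of $T$ in direction $j$ are its partial derivatives with
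respect to the variables of block $j$. The \emph{geometric rank} $\gr(T)$ is the
codimension of their common zero set over $\overline K$; it does not depend on
$j$ \cite{KMZ}. The exponential factor in $C_d$ comes only from comparing $\pr$
with $\gr$. For geometric rank itself both bounds are polynomial in $d$.

\begin{thm}\label{thm:geom}
Let $T$ be an order-$d$ tensor over any field. If every subtensor of $T$ with
sides at most $120\,r\,d^2\log d$ has geometric rank at most $r$, then
$\gr(T)\le2(d-1)r$.
\end{thm}

Next we remove the hypothesis on the field, which proves the conjecture of
Draisma and Karam in full.

\begin{thm}\label{thm:all}
Let $T$ be an order-$d$ tensor over any field $K$. If every subtensor of $T$
with sides at most $40\,r\,d^d\log d$ has partition rank at most $r$, then
$\pr(T)\le C'_d\,r$, where $C'_d$ depends only on $d$. We may take $C'_d=(2d)^d$
if $K$ is infinite.
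\end{thm}

The method also applies directly to polynomials. The \emph{Schmidt rank}
$\rk P$ of a form $P\in K[x_1,\dots,x_N]$ is the least number of products of two
forms of positive degree with sum $P$. For $U\subseteq[N]$, let $P[U]$ be the
form obtained by setting the variables outside $U$ to zero. The deduction from
tensors in \cite{DK} costs a factor $\binom d{\lfloor d/2\rfloor}$ in the rank.
We avoid every exponential loss.

\begin{thm}\label{thm:poly}
Let $P$ be a form of degree $d$ over an algebraically closed field of
characteristic zero. If $\rk P[U]\le r$ whenever $|U|\le720\,r\,d^4\log d$, then
$\rk P\le12d^3r$.
\end{thm}

One would most like to have $F_d$ linear and $G_d(r)=r$, as for matrices. This
is false for every $d\ge3$. Put $\gamma_3:=4/3$ and $\gamma_d:=(d-1)/2$ for
$d\ge4$.

\begin{thm}\label{thm:lower}
Fix a field, a constant $C\ge1$ and a constant $\gamma<\gamma_d$. For
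arbitrarily large $r$ there is an order-$d$ tensor $T$ with $\pr(T)\ge\gamma r$,
all of whose subtensors with sides at most $Cr$ have partition rank at most $r$.
For $d\ge4$ we may also require $\gr(T)\ge\gamma r$.
\end{thm}

So the conclusion of Theorem~\ref{thm:geom} is optimal up to a factor $4$, even
if the sides may be any constant multiple of $r$.

Some gaps remain. For partition rank and linear sides, our upper bounds on
$G_d(r)/r$ are at least exponential in $d$, while the lower bound is linear. We
do not obtain sides polynomial in $d$ over imperfect fields. We also do not
decide whether sides $r+1$ suffice. Draisma and Karam asked a question whose
positive answer would give such sides, and Proposition~\ref{prop:question}
answers it negatively.

\subsection{Relations to the literature}

The existence of $F_d$ and $G_d$ is due to Karam \cite{Kar}. The closest work to
ours is \cite{Met}. For slice rank, it gives sides $O(d\log d)\cdot r$ over every
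field, and so it covers Theorems~\ref{thm:main} and~\ref{thm:all} for $d=3$. For
partition rank, it selects slices in one direction at a time, using an
interpolation inequality \cite[Lemma~5.2]{Met} and B\'ezout's theorem. Each
selection is guaranteed to keep only about a fraction $1/(d-1)$ of the geometric
rank \cite[Theorem~5.1]{Met}.

We also treat one direction at a time, and Section~\ref{sec:all} uses the same
interpolation argument. However, the examples behind Theorem~\ref{thm:lower}
show that a loss of order $d$ in a single direction is unavoidable for geometric
rank. We therefore measure zero sets by the codimensions of their spaces of
jets. In characteristic zero this amounts to using the log canonical threshold,
by a theorem of Musta\c t\u a \cite{Mus} that we do not need. The main new step,
Proposition~\ref{prop:select}, shows that a short list of equations retains
almost all of this quantity.

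Our count of patterns adapts the linear independence argument of R\'onyai, Babai
and Ganapathy \cite{RBG} to orders of vanishing; see \cite{BP} for asymptotic
bounds over valued fields. The comparisons in Section~\ref{sec:ranks} are known
up to the values of the constants. They come from work of Schmidt \cite{Sch},
Cohen and Moshkovitz \cite{CM}, and Chen and Ye \cite{CYinf}.

\subsection{Organisation of this paper}

Section~\ref{sec:ranks} compares the ranks, and Section~\ref{sec:sampling}
proves a sampling lemma. Theorems~\ref{thm:main} and~\ref{thm:geom} are proved
in Section~\ref{sec:jets}, Theorem~\ref{thm:all} in Section~\ref{sec:all}, and
Theorem~\ref{thm:poly} in Section~\ref{sec:poly}. Section~\ref{sec:lower}
contains the counterexamples.

\section{Geometric rank and partition rank}\label{sec:ranks}

Let $K$ be infinite. We write $\gr_K(T)$ for the codimension of the Zariski
closure of the set of common zeros, with coordinates in $K$, of the slices of
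$T$ in direction $1$. Thus $\gr=\gr_{\overline K}$. Note that $\pr(T)$ is the
least number of multilinear forms, each in a nonempty set of the blocks
$2,\dots,d$, that generate an ideal containing these slices.

For a vector space $E$, let $E_e$ be the space of polynomials
$x(s)=x_0+x_1s+\dots+x_{e-1}s^{e-1}$ with coefficients in $E$. Evaluation at $b$
distinct elements of $K$ is an isomorphism $E_b\to E^b$. This gives the
following observation, in which dimensions are those of Zariski closures.

\begin{lm}\label{lm:curves}
If the common zeros in $E=K^N$ of polynomials $f_i$ form a set of codimension
$c$, then the $x\in E_b$ such that all $f_i(x(s))$ vanish identically form a set
of codimension at least $bc$.\qed
\end{lm}

\begin{lm}\label{lm:ranks}
Let $K$ be infinite.
\begin{enumerate}
\item[(a)] Any direction may be used in the definition of $\gr_K$.
\item[(b)] The function $\gr_K$ is additive on direct sums, and does not
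increase under linear substitutions within the blocks.
\item[(c)] We have $\gr_K(T)\le\pr(T)\le2^k\gr_K(T)$.
\item[(d)] If $K$ is perfect, then $\pr(T)\le k4^k\gr(T)$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Fixing the blocks $3,\dots,d$ at a $K$-point turns $T$ into a matrix. Let
$Y_a$ be the set of points where this matrix has rank $a$. On the part of $Y_a$
where a given $a\times a$ minor is nonzero, Cramer's rule parametrises the
kernel. Hence $\gr_K(T)$ is the minimum of $a+\codim\overline{Y_a}$ over the
nonempty $Y_a$. This is symmetric in directions $1$ and $2$, and the same
argument applies to any two directions.

(b) The zero set of a direct sum is the product of the zero sets. A substitution
in block $j$ replaces the slices in direction $j$ by linear combinations of
them, which can only enlarge their zero set.

(c) By (b), $\gr_K$ is subadditive. The $K$-zeros of a nonzero multilinear form
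have codimension one, as we may solve for one variable. So a tensor of partition
rank one has $\gr_K\le1$, and the first inequality follows.

For the second, take a component $Z$, of codimension $c=\gr_K(T)$, of the closure
of the $K$-zeros. Its $K$-points are dense, so its ideal is generated by
polynomials over $K$, and it has a smooth $K$-point $z$. Choose $h_1,\dots,h_c$
over $K$ generating this ideal locally at $z$. For each slice $f$ there are power
series $g_l$ with
\[
 f(z+y)=\sum_{l=1}^c h_l(z+y)\,g_l(y).
\]
Applying a $K$-linear projection $\overline K\to K$, we may assume that the $g_l$
have coefficients in $K$. The part of multidegree $(1,\dots,1)$ on the left is
$f(y)$. So $f$ lies in the ideal generated by the multilinear components of the
$h_l(z+y)$. There are fewer than $2^k$ of these for each $l$, and the constant
ones vanish.

(d) By (c), there is a finite extension $K(\theta)$, of degree $M$ say, over
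which $T$ has partition rank $R\le2^k\gr(T)$. Let $f_i$ be the slices in
direction $1$, let $E=K^{n_2}\times\dots\times K^{n_d}$, and put
$b=\lceil M/k\rceil$. Let $T'$ be the tensor over $K$ whose slices are the
coordinates, in a $K$-basis of $K(\theta)$, of the maps
$x\mapsto f_i(x(\theta))$ on $E_b$. Taking coordinates of the $R$ generators
gives $\gr_K(T')\le\pr(T')\le MR$. At a $K$-zero of these slices, each
$f_i(x(s))$ has the root $\theta$ and degree less than $M$, so it vanishes.
Lemma~\ref{lm:curves} gives $b\gr_K(T)\le MR$. Hence $\gr_K(T)\le kR$, and we
apply (c) again.
\end{proof}

Over finite fields we quote two results. The partition rank is at most a
constant times the analytic rank \cite[Theorem~1.1]{CYfin}, and the analytic rank
is at most a constant times the geometric rank \cite{CYstab,MZ}. Both constants
depend only on $d$. Thus
\begin{equation}\label{eq:finite}
 \pr(T)=O_d(\gr(T))\quad\text{over every finite field.}
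\end{equation}
This is used only for the finite field cases of Theorems~\ref{thm:main}
and~\ref{thm:all}.

\section{A bound on patterns and a sampling lemma}\label{sec:sampling}

In this section $K$ is algebraically closed, $n$ is a positive integer, and
$f_1,\dots,f_M$ are polynomials of degree at most $k$ on $E=K^N$. For an
irreducible closed set $W\subseteq E_e$, let $W(0)\subseteq E$ be the closure of
$\{x(0):x\in W\}$, and put
\[
 H(W):=\{i\in[M]: s^e\text{ divides }f_i(x(s))\text{ for all }x\in W\}.
\]
An \emph{$n$-pattern} is a set $H(W)$, for any $e\ge1$ and any such $W$ with
$\codim W(0)\le n$. The point of the next bound is that it involves neither $N$
nor $e$.

\begin{lm}\label{lm:patterns}
There are at most $\binom{kM+n}{n}$ distinct $n$-patterns.
\end{lm}

\begin{proof}
Take an indeterminate $\sigma$, vectors $z$ and $w$ of $N$ and $n$
indeterminates, and an $N\times n$ matrix $B$ of indeterminates. For each
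$n$-pattern $H$ set
\[
 g_H:=\prod_{i\notin H}\sigma^{-1}f_i(z+Bw).
\]
These are polynomials in $w$ of degree at most $kM$ over $K(\sigma,z,B)$. It
suffices to show that they are linearly independent over that field.

Otherwise there is a relation $\sum_H\lambda_Hg_H=0$ with
$\lambda_H\in K[\sigma,z,B]$, in which some $\lambda_{H_0}$ is not divisible by
$\sigma$. Write $H_0=H(W)$ with $W\subseteq E_e$ and $\codim W(0)\le n$, and let
$x(s)\in K(W)[s]^N$ be the generic point of $W$. Substitute
\[
 \sigma=s^{e-1/2},\qquad z=x(s)-Bw,
\]
and consider orders in $s$, with coefficients in the field $K(W)(B,w)$.

Every $\lambda_H$ now has nonnegative order. The map $(v,B,w)\mapsto(v-Bw,B)$
from $W(0)\times K^{N\times n}\times K^n$ to $E\times K^{N\times n}$ is dominant.
Indeed, its differential is onto whenever $v$ is a smooth point and the columns
of $B$ span $E$ modulo the tangent space at $v$. Hence
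$\lambda_{H_0}(0,x(0)-Bw,B)\ne0$, so $\lambda_{H_0}$ has order zero.

The factor $\sigma^{-1}f_i(x(s))$ has positive (possibly infinite) order if
$i\in H_0$, and negative order otherwise. So $g_{H_0}$ has strictly smaller order
than every other $g_H$. The term $\lambda_{H_0}g_{H_0}$ therefore cannot cancel,
a contradiction.
\end{proof}

For rational $0<\delta\le1/2$ put
\[
 m(n,\delta):=\lceil10\,n\,\delta^{-1}\log(d/\delta)\rceil .
\]

\begin{lm}\label{lm:sampling}
Let $\mathcal H$ be a family of $n$-patterns such that every subset of $[M]$ of
size at most $m(n,\delta)$ is contained in a member of $\mathcal H$. Then there
is a probability distribution on $\mathcal H$, with rational weights, such that
every $i\in[M]$ lies in a random member with probability at least $1-\delta$.
\end{lm}

\begin{proof}
By linear programming duality, it suffices to find for each probability
distribution $\mu$ on $[M]$ some $H\in\mathcal H$ with $\mu(H)\ge1-\delta$.
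Suppose that there is none. We use the standard double sampling argument, as
in \cite{HW}.

Put $m=m(n,\delta)$ and draw $2m$ indices independently from $\mu$. The first $m$
lie in some $H\in\mathcal H$. Since $\delta m\ge8$, Chebyshev's inequality shows
that with probability at least $1/2$, at least $\delta m/2$ of the last $m$ lie
outside this $H$.

Now condition on the multiset of indices drawn, so that only their order is
random. By Lemma~\ref{lm:patterns}, $\mathcal H$ has at most $\binom{2km+n}{n}$
traces on this multiset. If a trace misses at least $\delta m/2$ of the draws,
then these all fall in the second half with probability at most
$2^{-\delta m/2}$. With $Q=d/\delta\ge4$ and $\lambda=\delta m/n\ge10\log Q$, we
obtain the contradiction
\[
 \frac12\le\binom{2km+n}{n}2^{-\delta m/2}
 \le\bigl(6\lambda Q\,2^{-\lambda/2}\bigr)^n
 \le\bigl(60\,Q^{-4}\log Q\bigr)^n<\frac12. \qedhere
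\]
\end{proof}

\section{Jets and proof of Theorems~\ref{thm:main} and~\ref{thm:geom}}
\label{sec:jets}

Let $K$ be algebraically closed. We split the variables into two groups, $u$ and
$y$. The first group is needed only in Section~\ref{sec:poly}; for tensors it
will be empty.

A \emph{bicone} in a product $V\times V'$ of vector spaces is a nonempty closed
set that is stable under scaling $u\in V$ and $y\in V'$ separately. Its
irreducible components are again bicones. The \emph{base} of an irreducible
bicone $W$ is $Z=\{u:(u,0)\in W\}$. This is also the projection of $W$ to $V$, so
it is irreducible. We put
\[
 \|W\|:=\codim_{V\times V'}W+d\cdot\codim_VZ .
\]
If $V=0$, then $W$ is just an irreducible cone and $\|W\|$ is its codimension.

Let $V_0\subseteq V$ and $V_0'\subseteq V'$ be subspaces. Choose a component
$Z_0$ of $Z\cap V_0$, and a component $W_0$ of $W\cap(V_0\times V_0')$ containing
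$Z_0\times\{0\}$. We call $W_0$ a \emph{section} of $W$ by $V_0\times V_0'$. The
affine dimension theorem gives $\|W_0\|\le\|W\|$, where $\|W_0\|$ is computed in
$V_0\times V_0'$.

\begin{de}
Let $f_i$, for $i\in S$, be forms of total degree $k$ on $E=V\times V'$, each
homogeneous in $u$ and in $y$. A \emph{witness of order $e\ge1$} for these forms
is an irreducible bicone $W\subseteq E_e=V_e\times V'_e$ such that $s^e$ divides
$f_i(x(s))$ for all $i\in S$ and $x\in W$. Its \emph{cost} is $\|W\|/e$.
\end{de}

Passing from a witness back to the zero set loses a factor $k$. We will do this
only once.

\begin{lm}\label{lm:back}
If the $f_i$ have a witness of cost at most $t$, then their common zero set has
codimension at most $kt$.
\end{lm}

\begin{proof}
Let $W$ be the witness, $e$ its order, and $b=\lceil e/k\rceil$. The cone
$W\cap E_b$ has codimension at most $te$ in $E_b$. On it, each $f_i(x(s))$ has
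degree at most $k(b-1)<e$ and hence vanishes. Apply Lemma~\ref{lm:curves}.
\end{proof}

The next lemma lets us apply Section~\ref{sec:sampling} without raising the cost.

\begin{lm}\label{lm:minimal}
Let $t>0$, and let $W$ have the least order among the witnesses of cost at most
$t$ for the $f_i$. Then $\codim W(0)\le kt$.
\end{lm}

\begin{proof}
Let $e$ be the order, and suppose that $c:=\codim W(0)>kt$. Since
$c\le\codim W\le te$, we have $e>k$. The set $W\cap sE_{e-1}$ is the fibre of
$W\to W(0)$ over the origin. By the fibre dimension theorem, each of its
components has codimension at most $\codim W-c$ in $sE_{e-1}$. So a section $W'$
of $W$ by $sE_{e-1}$ satisfies
\[
 \|W'\|\le\|W\|-c\le t(e-k).
\]
Divide by $s$ to view $W'$ as a subset of $E_{e-1}$. Since the $f_i$ are
homogeneous of degree $k$, they are divisible by $s^{e-k}$ on this set. A further
section by $E_{e-k}$ is then a witness of order $e-k$ and cost at most $t$,
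contrary to the choice of $W$.
\end{proof}

We now combine witnesses for different sets of equations. We place them at
different points of the $s$-line and let these points collide.

\begin{lm}\label{lm:merge}
Let $\mathcal H$ be a family of subsets of $[M]$ such that $(f_i)_{i\in H}$ has a
witness of cost at most $t$ for each $H\in\mathcal H$. Suppose that $\mathcal H$
carries a rational probability distribution under which every $i\in[M]$ is
covered with probability at least $1-\delta>0$. Then $f_1,\dots,f_M$ have a
witness of cost at most $t/(1-\delta)$.
\end{lm}

\begin{proof}
Repeat the witness of each $H$ a number of times proportional to the probability
of $H$ divided by the order of the witness. We get a finite list of sets
$H_\alpha$ with witnesses $W_\alpha$ of orders $e_\alpha$ such that, with
$l=\sum_\alpha e_\alpha$,
\begin{equation}\label{eq:cover}
 \sum_{\alpha:\,i\in H_\alpha}e_\alpha\ \ge\ e:=\lceil(1-\delta)l\rceil
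 \qquad\text{for all }i\in[M].
\end{equation}
Choose distinct $c_\alpha\in K$. For $\epsilon\ne0$, the Chinese remainder
theorem gives a linear isomorphism
\[
 \rho_\epsilon:E_l\to\prod_\alpha E_{e_\alpha},\qquad
 x\mapsto\bigl(x(s+\epsilon c_\alpha)\bmod s^{e_\alpha}\bigr)_\alpha .
\]
Let $\mathcal W\subseteq K\times E_l$ be the closure of
$\{(\epsilon,x):\epsilon\ne0,\ \rho_\epsilon(x)\in\prod_\alpha W_\alpha\}$. It is
irreducible. Its fibre $\mathcal W_0$ over $\epsilon=0$ contains the origin and
is a bicone. By the principal ideal theorem, every component of $\mathcal W_0$
has codimension $\sum_\alpha\codim W_\alpha$ in $E_l$.

The same construction applied to the bases $Z_\alpha$ gives a nonempty set
$\mathcal Z_0\subseteq V_l$ of pure codimension $\sum_\alpha\codim Z_\alpha$,
with $\mathcal Z_0\times\{0\}\subseteq\mathcal W_0$. Let $W$ be a component of
$\mathcal W_0$ containing a component of $\mathcal Z_0\times\{0\}$. Then
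$\|W\|\le\sum_\alpha\|W_\alpha\|\le tl$.

For $(\epsilon,x)\in\mathcal W$ with $\epsilon\ne0$, the polynomial $f_i(x(s))$
is divisible by
\[
 \prod_{\alpha:\,i\in H_\alpha}(s-\epsilon c_\alpha)^{e_\alpha}.
\]
Divisibility by this monic polynomial is a closed condition on $(\epsilon,x)$, so
it persists at $\epsilon=0$. By \eqref{eq:cover}, $s^e$ divides every $f_i(x(s))$
on $W$. A section of $W$ by $E_e$ is the required witness.
\end{proof}

\begin{prop}\label{prop:select}
Let $t>0$ and let $n\ge kt$ be an integer. Suppose that $(f_i)_{i\in S}$ has a
witness of cost at most $t$ for every $S\subseteq[M]$ with $|S|\le m(n,\delta)$.
Then $f_1,\dots,f_M$ have a witness of cost at most $t/(1-\delta)$.
\end{prop}

\begin{proof}
For each such $S$ choose a witness $W_S$ as in Lemma~\ref{lm:minimal}. Then
$H(W_S)$ is an $n$-pattern containing $S$, and $W_S$ is a witness for all the
forms indexed by $H(W_S)$. Apply Lemmas~\ref{lm:sampling} and~\ref{lm:merge} to
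the family of these patterns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
We may assume that $K$ is algebraically closed. We put all variables in the group
$y$. Evaluate $T$ on $d$ vectors of polynomials of degree less than $e$, and let
$T_e$ be the coefficient of $s^{e-1}$. This is an order-$d$ tensor over $K$. Its
slices in direction $j$ are the coefficients of $1,s,\dots,s^{e-1}$ in the slices
of $T$ in direction $j$. So the latter have a witness of order $e$ and cost at
most $t$ if and only if $\gr(T_e)\le te$. By Lemma~\ref{lm:ranks}(a), this
condition does not depend on $j$. We say that $T$ has cost at most $t$ if it
holds for some $e$.

Set $\delta=1/(2d)$ and $n=2dr$. Then $(1-\delta)^{-d}\le2$ and
\[
 m:=m(n,\delta)=\lceil40\,r\,d^2\log(2d^2)\rceil\le120\,r\,d^2\log d .
\]
We claim that for $j=0,\dots,d$, every subtensor whose last $d-j$ sides are at
most $m$ has cost at most $r(1-\delta)^{-j}$. For $j=0$ this is the hypothesis,
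with $e=1$. To pass from $j-1$ to $j$, apply Proposition~\ref{prop:select} to the
slices of the subtensor in direction $j$. Thus $T$ has cost at most $2r$, and
Lemma~\ref{lm:back} gives $\gr(T)\le2kr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lm:ranks}(c) over $\overline K$ shows that $\gr\le\pr$ over any field.
So Theorem~\ref{thm:geom} gives $\gr(T)\le2kr$. We conclude by
Lemma~\ref{lm:ranks}(c) if $K$ is algebraically closed, by
Lemma~\ref{lm:ranks}(d) if $K$ is infinite, and by \eqref{eq:finite} if $K$ is
finite.
\end{proof}

\section{Arbitrary fields and proof of Theorem~\ref{thm:all}}\label{sec:all}

Over an imperfect field we cannot use Lemma~\ref{lm:ranks}(d), so we work with
$\gr_K$ throughout. The limit in Lemma~\ref{lm:merge} need not preserve rational
points, and we replace it by interpolation as in \cite[Lemma~5.2]{Met}.
Lemma~\ref{lm:sampling} remains available, because it applies to any family of
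patterns, including those of varieties with dense $K$-points.

\begin{prop}\label{prop:rational}
Let $K$ be infinite and $t$ a positive integer. Write $T[S]$ for the subtensor
formed by the slices in direction $1$ that are indexed by $S$. If
$\gr_K(T[S])\le t$ whenever $|S|\le m(t,1/d)$, then $\gr_K(T)\le dt$.
\end{prop}

\begin{proof}
Let $f_i$ be the slices, defined on $E=K^{n_2}\times\dots\times K^{n_d}$. For
each such $S$, the $f_i$ with $i\in S$ vanish on an irreducible variety $Z_S$
over $\overline K$ that has codimension at most $t$ and dense $K$-points. Then
$H(Z_S)$, taken with $e=1$, is a $t$-pattern containing $S$, and
$\gr_K(T[H(Z_S)])\le t$. By Lemma~\ref{lm:sampling} there is a list
$H_1,\dots,H_L$ of these patterns in which every index occurs at least $kL/d$
times.

Put $b=\lceil L/d\rceil$ and choose distinct $c_1,\dots,c_L\in K$. Let $T'$ be
the tensor whose slices are the forms $x\mapsto f_i(x(c_\alpha))$ on $E_b$, for
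$\alpha\in[L]$ and $i\in H_\alpha$. It arises from $\bigoplus_\alpha T[H_\alpha]$
by linear substitutions, so $\gr_K(T')\le Lt$. At a common zero of these slices,
each $f_i(x(s))$ has at least $kL/d$ roots and degree at most $k(b-1)<kL/d$, so
it vanishes. Lemma~\ref{lm:curves} gives $b\gr_K(T)\le Lt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Finite fields are covered by Theorem~\ref{thm:main}, as $120d^2\le40d^d$. Let $K$
be infinite and put $m=m(d^{d-1}r,1/d)\le40\,r\,d^d\log d$. By
Lemma~\ref{lm:ranks}, Proposition~\ref{prop:rational} and induction on $j$, every
subtensor whose last $d-j$ sides are at most $m$ has $\gr_K\le d^jr$. Hence
$\pr(T)\le2^kd^dr$.
\end{proof}

\section{The restriction result for the rank of polynomials}\label{sec:poly}

Let $K$ be algebraically closed of characteristic zero, and let $P$ be a form of
degree $d$ in $N$ variables. Instead of enlarging one direction at a time, we
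expand $P(u+y)$ with $u$ supported on a small set and $y$ arbitrary, and we raise
the degree in $y$ one step at a time.

Let $P_j(u,y)$ and $f_{j,i}(u,y)$ be the parts of degree $j$ in $y$ of $P(u+y)$
and $(\partial_iP)(u+y)$ respectively. Then
\begin{equation}\label{eq:partials}
 \frac{\partial P_j}{\partial u_i}=f_{j,i},\qquad
 \frac{\partial P_j}{\partial y_i}=f_{j-1,i},\qquad
 f_{d-1,i}=(\partial_iP)(y).
\end{equation}
For $U,S\subseteq[N]$, let $\mathcal F_j(U,S)$ be the family
$(f_{j,i})_{i\in S}$, restricted to $K^U\times K^N$.

\begin{lm}\label{lm:raise}
Let $1\le j\le d-1$. If $\mathcal F_{j-1}(U,[N])$ has a witness of cost at most
$t$, then $\mathcal F_j(U,U)$ has a witness of cost at most $(1+1/d)t$.
\end{lm}

\begin{proof}
Let $W$ be the given witness, $e$ its order, $Z$ its base, and $c=\codim Z$. Let
$Q$ be the coefficient of $s^{e-1}$ in $P_j(u(s),y(s))$, viewed as a polynomial
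in the coefficients of $u(s)$ and $y(s)$. By \eqref{eq:partials}, the entries of
$\nabla_yQ$ are the coefficients of $1,\dots,s^{e-1}$ in the $f_{j-1,i}$ with
$i\in[N]$. The entries of $\nabla_uQ$ are the same coefficients in the $f_{j,i}$
with $i\in U$.

Thus $\nabla_yQ$ vanishes on $W$, and so does $Q$ by Euler's formula. In
characteristic zero, the projection $W\to Z$ is onto on tangent spaces at a
general point. Differentiating $Q|_W=0$ shows that $\nabla_uQ(u,y)$ annihilates
the tangent space of $Z$ at $u$ for general $(u,y)\in W$. By continuity this
holds at all $(u,y)\in W$ for which $u$ is a smooth point of $Z$.

The annihilator of that tangent space has dimension $c$. We can therefore choose
$c$ coordinates on which it projects injectively, for all $u$ in a dense open set
$Z^\circ$ of smooth points. The corresponding $c$ entries of $\nabla_uQ$ are
bihomogeneous and vanish at $y=0$. Let $W'$ be a component of their zero set in
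$W$ that contains $Z\times\{0\}$. It is a bicone with base $Z$. The whole of
$\nabla_uQ$ vanishes on the part of $W'$ over $Z^\circ$, and hence on $W'$.
Finally, $\|W'\|\le\|W\|+c\le(1+1/d)\|W\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Set $\delta=1/(2d)$, $n=12d^2r$ and $m=m(n,\delta)\le720\,r\,d^3\log d$. For
$0\le j\le d-1$ put
\[
 t_j:=2r(d+1)\Bigl(\frac{1+1/d}{1-\delta}\Bigr)^j,
 \quad\text{so that}\quad
 \frac{t_j}{1-\delta}\le2rd\,\frac{(1+1/d)^d}{(1-\delta)^d}\le12dr .
\]
We prove the following two statements for each $j$.
\begin{enumerate}
\item[$(A_j)$] If $|U|\le(d-j)m$, then $\mathcal F_j(U,U)$ has a witness of cost
at most $t_j$.
\item[$(B_j)$] If $|U|\le(d-j-1)m$, then $\mathcal F_j(U,[N])$ has a witness of
cost at most $t_j/(1-\delta)$.
\end{enumerate}
For $(A_0)$, write $P[U]$ as a sum of at most $r$ products, and let
$Z\subseteq K^U$ be a component of the common zero set of all the factors. Then
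$\codim Z\le2r$, and $Z\times K^N$ is a witness of order $1$ and cost at most
$t_0$.

Assume $(A_j)$, and let $|U|\le(d-j-1)m$ and $|S|\le m$. Take the witness that
$(A_j)$ provides for $U\cup S$. Its section by the subspace where $u(s)$ is
supported on $U$ is a witness for $\mathcal F_j(U,S)$ of cost at most $t_j$. So
Proposition~\ref{prop:select} gives $(B_j)$. For $j<d-1$, Lemma~\ref{lm:raise}
shows that $(B_j)$ implies $(A_{j+1})$.

By $(B_{d-1})$ with $U=\emptyset$ and Lemma~\ref{lm:back}, the partial
derivatives of $P$ vanish on an irreducible variety of codimension $c\le12d^2r$.
So does $P$, by Euler's formula. We finish with the usual passage from
singularities to Schmidt rank; compare \cite{Sch,KLP}. Take a smooth point $z$ of
this variety and local equations $h_1,\dots,h_c$, and write
$P(z+y)=\sum_lh_l(z+y)g_l(y)$ with power series $g_l$. Since $\nabla P(z)=0$ and
the $\nabla h_l(z)$ are independent, all $g_l(0)$ vanish. The terms of degree $d$
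now express $P(y)$ as a sum of at most $(d-1)c$ products of forms of positive
degree.
\end{proof}

\section{Counterexamples and proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Write $\tau(\Gamma)$ for the least size of a \emph{cover} of a hypergraph
$\Gamma$, that is, of a set of vertices meeting all edges. The following
construction is in the spirit of the Frankl--R\"odl graphs \cite{FR}.

\begin{lm}\label{lm:lift}
Let $\Gamma_0$ be an $h$-uniform hypergraph on a finite set $V$, with vertex
weights $w_v\in\{0,\dots,q\}$ such that every edge has weight at least $q$. Put
$\omega=\sum_vw_v/q$ and let $\delta>0$. For all large $n$ there is a hypergraph
$\Gamma$ on $V\times(\mathbb Z/q)^n$, each edge of which projects bijectively
onto an edge of $\Gamma_0$, such that
\begin{enumerate}
\item[(a)] any $m$ edges of $\Gamma$ have a cover of size at most
$q^n\omega+\delta m$;
\item[(b)] $\tau(\Gamma)\ge(1-\delta)q^n\tau(\Gamma_0)$.
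\end{enumerate}
\end{lm}

\begin{proof}
For $l\in[n]$ let $C_l=\{(v,x):x_l\in\{0,\dots,w_v-1\}\}$, a set of size
$q^n\omega$. The edges of $\Gamma$ are the lifts of edges of $\Gamma_0$ that are
disjoint from at most $\delta n$ of the $C_l$. Given $m$ edges, some $C_l$ misses
at most $\delta m$ of them. This proves (a).

Let $C$ be a cover of $\Gamma$, and put $B_v=\{x:(v,x)\notin C\}$. For (b) it
suffices to show that the $v$ with $|B_v|<\delta q^n$ cover $\Gamma_0$. Suppose
instead that $|B_v|\ge\delta q^n$ for all $v$ in an edge $\varepsilon$. Since
$\varepsilon$ has weight at least $q$, there are $a_v\in\mathbb Z/q$ such that
the intervals $\{0,\dots,w_v-1\}-a_v$, for $v\in\varepsilon$, cover
$\mathbb Z/q$. By concentration of measure, for large $n$ a uniformly random
point is within Hamming distance $\delta n/h$ of $B_v$ with probability greater
than $1-1/h$. So there are $x\in(\mathbb Z/q)^n$ and points $x^v\in B_v$, for
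$v\in\varepsilon$, such that $x^v$ differs from $x+(a_v,\dots,a_v)$ in at most
$\delta n/h$ places. The vertices $(v,x^v)$ form an edge of $\Gamma$ that avoids
$C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $d=3$, let $\Gamma_0$ be a triangle, with $q=2$ and all weights $1$. Then
$\tau(\Gamma_0)/\omega=4/3$.

For $d\ge4$ we use an example of Aharoni, Holzman and Krivelevich \cite{AHK}. Let
$b$ be even and $q=kb/2$. Take $k$ parts, each with $q$ vertices of weight $0$
and one vertex of each weight $1,\dots,b$. The edges of $\Gamma_0$ are the
transversals of weight at least $q$. After deleting fewer than $q$ vertices, the
heaviest remaining vertices of the parts have total weight more than $kb-q=q$. So
$\tau(\Gamma_0)\ge q$, while $\omega=b+1$. For large $b$ we get
$\tau(\Gamma_0)/\omega>\gamma$.

In both cases take $\Gamma$ from Lemma~\ref{lm:lift}, and put
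\[
 T=\sum_{\varepsilon\in\Gamma}\xi_\varepsilon\prod_{v\in\varepsilon}x_v ,
\]
with one variable for each vertex and each edge. The variables $x_v$ are assigned
to blocks according to the parts of $\Gamma_0$; the triangle has three parts. For
$d\ge4$ the $\xi_\varepsilon$ form the last block. For $d=3$ we put
$\xi_\varepsilon$ in the block that $\varepsilon$ does not meet.

For $d\ge4$, the zero set of the slices in the last direction is a union of
coordinate subspaces, and $\pr(T)\ge\gr(T)=\tau(\Gamma)$.

For $d=3$ we argue as Sawin and Tao do in \cite{ST}. Each term of a partition
rank decomposition has a linear factor, so $T$ vanishes on a product
$U_1\times U_2\times U_3$ of subspaces of total codimension at most $\pr(T)$.
Give the $x_v$ distinct powers of $2$ as weights, and weight the
$\xi_\varepsilon$ so that every monomial of $T$ has weight zero. All variables
then have distinct weights. Call a variable of block $j$ \emph{leading} if it is
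the heaviest nonzero coordinate of some vector in $U_j$. There are $\dim U_j$ of
these. No monomial of $T$ consists of three leading variables, since it would be
the only monomial not vanishing at the three corresponding vectors. So the
non-leading variables, of which there are at most $\pr(T)$, meet every monomial.
Replacing each $\xi_\varepsilon$ among them by an end of $\varepsilon$ gives
$\tau(\Gamma)\le\pr(T)$.

Take $\delta<1/(3C)$ and $r=\lceil q^n\omega/(1-3C\delta)\rceil$. A subtensor
with sides at most $Cr$ involves at most $3Cr$ edges. By Lemma~\ref{lm:lift}(a),
its partition rank is at most $q^n\omega+3C\delta r\le r$. By
Lemma~\ref{lm:lift}(b), $\tau(\Gamma)\ge\gamma r$ when $\delta$ is small and $n$
is large.
\end{proof}

We end with the question from the introduction of \cite{DK}. Suppose that a
subtensor with all sides $r$ has partition rank $r$, and that adding any one
index in each direction leaves its partition rank equal to $r$. The question is
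whether the subtensor on the complementary index sets has partition rank bounded
in terms of $d$ and $r$.

\begin{prop}\label{prop:question}
The answer is negative for $r=2$, for every $d\ge3$ and over every field.
\end{prop}

\begin{proof}
Let the blocks be $x,y,z^{(3)},\dots,z^{(d)}$, each indexed by $[n]$. Put
\[
 z_i=\prod_{j=3}^dz^{(j)}_i,\qquad \xi=\sum_{i\ge3}x_i,\qquad
 \eta=\sum_{i\ge3}y_i,\qquad \zeta=\prod_{j=3}^d\sum_{i\ge3}z^{(j)}_i,
\]
and
\[
 T=x_2y_1z_1+x_1y_2z_1+(x_1+\xi)y_1z_2+x_1\eta\zeta+\sum_{i\ge3}x_iy_iz_i .
\]
The subtensor on $\{1,2\}^d$ is $x_2\cdot y_1z_1+x_1(y_2z_1+y_1z_2)$. The
coefficients of $x_1$ and $x_2$ are coprime, so this form is irreducible and has
partition rank $2$.

After adding one index in each direction, the last sum in $T$ restricts either to
$0$ or to $\xi\eta\zeta$. In the first case the subtensor lies in the ideal
$(x_1,y_1)$, and in the second it lies in $(x_1+\xi,z_1)$. So its partition rank
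is still $2$. However, the subtensor on $\{3,\dots,n\}^d$ is
$\sum_{i\ge3}x_iy_iz_i$, whose geometric rank and partition rank are $n-2$.
\end{proof}

\begin{thebibliography}{CY26b}

\bibitem[AHK96]{AHK} R.~Aharoni, R.~Holzman and M.~Krivelevich, \emph{On a
theorem of Lov\'asz on covers in $r$-partite hypergraphs}, Combinatorica 16
(1996).

\bibitem[BP18]{BP} S.~Basu and D.~Patel, \emph{VC density of definable families
over valued fields}, arXiv:1804.06429.

\bibitem[CM21]{CM} A.~Cohen and G.~Moshkovitz, \emph{Partition and analytic rank
are equivalent over large fields}, arXiv:2102.10509.

\bibitem[CY24]{CYstab} Q.~Chen and K.~Ye, \emph{Stability of ranks under field
extensions}, arXiv:2409.04034.

\bibitem[CY26a]{CYinf} Q.~Chen and K.~Ye, \emph{Geometry of multilinear varieties
over infinite fields and its applications}, arXiv:2605.04859.

\bibitem[CY26b]{CYfin} Q.~Chen and K.~Ye, \emph{Partition rank and analytic rank
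over finite field}, arXiv:2611.30721.

\bibitem[DK23]{DK} J.~Draisma and T.~Karam, \emph{On subtensors of high partition
rank}, arXiv:2303.03485.

\bibitem[FR87]{FR} P.~Frankl and V.~R\"odl, \emph{Forbidden intersections},
Trans. Amer. Math. Soc. 300 (1987).

\bibitem[HW87]{HW} D.~Haussler and E.~Welzl, \emph{$\varepsilon$-nets and simplex
range queries}, Discrete Comput. Geom. 2 (1987).

\bibitem[Kar22]{Kar} T.~Karam, \emph{High-rank subtensors of high-rank tensors},
arXiv:2207.08030.

\bibitem[KLP24]{KLP} D.~Kazhdan, A.~Lampert and A.~Polishchuk, \emph{Schmidt rank
and singularities}, Ukrainian Math. J. 75 (2024).

\bibitem[KMZ20]{KMZ} S.~Kopparty, G.~Moshkovitz and J.~Zuiddam, \emph{Geometric
rank of tensors and subrank of matrix multiplication}, arXiv:2002.09472.

\bibitem[Met26]{Met} P.~Methawisal, \emph{Linear-size coordinate subtensors for
slice rank and partition rank}, arXiv:2612.35562.

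\bibitem[Mus02]{Mus} M.~Musta\c t\u a, \emph{Singularities of pairs via jet
schemes}, J. Amer. Math. Soc. 15 (2002).

\bibitem[MZ24]{MZ} G.~Moshkovitz and D.~G.~Zhu, \emph{Uniform stability of
ranks}, arXiv:2411.03412.

\bibitem[Nas20]{Nas} E.~Naslund, \emph{The partition rank of a tensor and
$k$-right corners in $\mathbb F_q^n$}, J. Combin. Theory Ser. A 174 (2020).

\bibitem[RBG01]{RBG} L.~R\'onyai, L.~Babai and M.~K.~Ganapathy, \emph{On the
number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. 14
(2001).

\bibitem[Sch85]{Sch} W.~M.~Schmidt, \emph{The density of integer points on
homogeneous varieties}, Acta Math. 154 (1985).

\bibitem[ST16]{ST} W.~Sawin and T.~Tao, \emph{Notes on the ``slice rank'' of
tensors}, blog post, 2016.

\end{thebibliography}

\end{document}
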